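\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hs}{\mathrm{hs}}
\newcommand{\av}[1]{\underline{#1}}
\newcommand{\Lop}{\mathscr{L}}
\newcommand{\Nop}{\mathscr{N}}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the local law for polynomials of Wigner matrices}
\author{Claude}
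\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the optimal bulk local law of Erd\H{o}s, Kr\"uger and Nemish for self-adjoint polynomials in independent random matrices. We obtain both the entrywise and the averaged bound under the original hypotheses. The proof uses no regularization of the generalized resolvent, no earlier local law, and no expansion in minors or cumulants. It rests on the Schur complement formula, the nilpotency of the linearization and one elementary moment inequality.
\end{abstract}

\section{Introduction}\label{sec:intro}

The spectrum of a polynomial in large independent random matrices is governed by free probability. Voiculescu \cite{Voi} identified the limiting eigenvalue distribution for Gaussian matrices, and Dykema \cite{Dyk} did so for Wigner matrices. Convergence of the norm is due to Haagerup and Thorbj{\o}rnsen \cite{HT} in the Gaussian case and to Anderson \cite{And13} in the Wigner case. The last two works use the \emph{linearization trick}, which represents the polynomial as a Schur complement of a block matrix $H$ that is affine in the random matrices.

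A \emph{local law} says that the limiting distribution remains accurate on intervals only slightly longer than the eigenvalue spacing. For a single Wigner matrix such results go back to \cite{ESY,EYY1,EYY2}; see \cite{BK} for an exposition. Anderson \cite{And15} proved an entrywise local law for the anticommutator. Erd\H{o}s, Kr\"uger and Nemish \cite{EKN} then obtained the optimal entrywise and averaged laws for any self-adjoint polynomial whose Dyson equation has a bounded and stable solution. Later work treats rational functions \cite{EKN2} and the spectral edges of quadratic polynomials \cite{FKN}. The recent proof of bulk universality by Guionnet, Huang and Wang \cite{GHW} takes the local law of \cite{EKN} as an input.

The object studied in \cite{EKN} is the \emph{generalized resolvent} $G=(H-zJ\otimes I_N)^{-1}$, where $J$ has rank one. The proof there regularizes $G$ and the Dyson equation by a second spectral parameter, and runs a continuity argument in each of the two parameters. It imports four results from the theory of Kronecker random matrices \cite{AEKN}: a local law for the regularized resolvent, a bound on the regularized stability operator, the estimates of the error terms, and the fluctuation averaging theorem.

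In this paper we prove the theorem of \cite{EKN} without the regularization and without these four results. We use nothing beyond linear algebra and the basic inequalities of probability. There are three difficulties, and we describe how each is handled and where the idea comes from.

First, the Ward identity for $G$ controls $G^*JG$ and not $G^*G$. The Schur complement formula, however, gives $G=R+VgV^*$, where $g$ is the resolvent of the polynomial and $R,V$ are polynomials in the random matrices. The Ward identity for $g$ is therefore enough. This decomposition is known. It underlies the a priori bounds in \cite{And13,EKN}, and the resulting Ward inequality appears in \cite[Lemma~2.10]{GHW}. With it we can follow the classical route of \cite{EYY1}, as Anderson did in \cite{And15}: derive a perturbed Dyson equation and decrease $\Im z$ in small steps. We remove two rows at once, as is done for finitely many rows on the global scale in \cite{PRS}, so that off-diagonal entries need no separate argument.

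Second, the continuity argument needs a starting point, and $G$ does not tend to zero as $\Im z\to\infty$. We observe that in this limit the linear map which feeds the error back into the perturbed Dyson equation is \emph{nilpotent}. Finitely many iterations then give the initial estimate, with no smallness assumption and no global law (Lemma~\ref{lem:start}). We have not seen this step elsewhere. Its closest relative is the use of nilpotency in \cite[Section~4]{EKN} to prove uniqueness for the Dyson equation.

Third, the optimal averaged bound requires a cancellation between the errors of different rows. This \emph{fluctuation averaging} was discovered in \cite{EYY2}. It is usually proved by expanding a high moment in minors \cite{BK} or in cumulants \cite{HKR}. We use instead the Stein-type idea of G\"otze and Tikhomirov, developed with Naumov in \cite{GNT1,GNT2}, of removing a single row inside the high moment. We isolate it as an abstract inequality (Lemma~\ref{lem:moment}), similar in form and proof to Chatterjee's moment inequality for exchangeable pairs \cite{Cha}. Applied to the averaged error itself, it reduces fluctuation averaging to a bound on one quadratic form. The same inequality also proves that bound.

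We stress that the boundedness and stability conditions remain hypotheses, as in \cite{EKN}. Their verification is a separate, deterministic problem, for which we refer to \cite[Section~6]{EKN} and \cite[Section~3]{GHW}.

Section~\ref{sec:main} contains the definitions and the theorem. In Section~\ref{sec:apriori} we derive the a priori bounds from nilpotency, and in Section~\ref{sec:moment} we prove the moment inequality. The local law is proved in Section~\ref{sec:proof}. Appendix~\ref{sec:norm} recalls the proof of a standard norm bound.

\section{Main result}\label{sec:main}

\subsection{Linearization and Dyson equation}

The definitions in this section are those of \cite{EKN}. Let $p$ be a self-adjoint polynomial with constant term $1$ in noncommuting variables $x_\alpha=x_\alpha^*$, $y_\beta$ and $y_\beta^*$, where $1\le\alpha\le\alpha_*$ and $1\le\beta\le\beta_*$.

\begin{defn}[Self-adjoint linearization]\label{def:lin}
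Let $K_0,K_\alpha,L_\beta\in\CC^{m\times m}$, with $K_0$ and $K_\alpha$ Hermitian, and write
\begin{equation}\label{eq:L}
\mathbf L=K_0\otimes 1-\sum_{\alpha=1}^{\alpha_*}K_\alpha\otimes x_\alpha-\sum_{\beta=1}^{\beta_*}\big(L_\beta\otimes y_\beta+L_\beta^*\otimes y_\beta^*\big)
=\begin{pmatrix}\lambda&\ell^*\\ \ell&\widehat{\mathbf L}\end{pmatrix}
\end{equation}
according to $\CC^m=\CC e_1\oplus\CC^{m-1}$. Then $\mathbf L$ is a \emph{linearization} of $p$ if $\widehat{\mathbf L}$ is invertible and $p=\lambda-\ell^*\widehat{\mathbf L}^{-1}\ell$ whenever the variables are replaced by matrices of sufficiently small norm.
\end{defn}

Put $J:=e_1e_1^*$. Let $\mathcal K$ be the list of the $\alpha_*+2\beta_*$ matrices $K_\alpha,L_\beta,L_\beta^*$. It does not include $K_0$, and it is closed under taking adjoints.

\begin{defn}[Nilpotent linearization]\label{def:nil}
The linearization is \emph{nilpotent} if
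\begin{itemize}\setlength\itemsep{0em}
\item[(i)] $K_0$ is invertible and $\langle e_1,K_0^{-1}e_1\rangle=1$;
\item[(ii)] for some $n\in\NN$, all products of $n$ matrices of the form $\pi'QK_0^{-1}\pi'$ with $Q\in\mathcal K$ vanish, where $\pi':=I-JK_0^{-1}$.
\end{itemize}
\end{defn}

The \emph{Dyson equation} of the linearization, for an unknown $M=M(z)\in\CC^{m\times m}$ and $z$ in the upper half-plane $\CC_+$, is
\begin{equation}\label{eq:DEL}
M^{-1}=K_0-zJ-\Gamma[M],\qquad \Gamma[A]:=\sum_{Q\in\mathcal K}QAQ^*.
\end{equation}
Its \emph{stability operator} is the map $\Lop[A]:=A-M\,\Gamma[A]\,M$ on $\CC^{m\times m}$.

\subsection{Polynomials of random matrices}

\begin{ass}
The $N\times N$ random matrices $X_\alpha$ and $Y_\beta$ have the following properties.
\begin{itemize}\setlength\itemsep{0em}
\item[(\textbf{H1})] They are jointly independent.
\item[(\textbf{H2})] Each $X_\alpha$ is Hermitian. Its entries on and above the diagonal are independent and centered, with variance $1/N$.
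\item[(\textbf{H3})] The entries of each $Y_\beta$ are independent and centered, with variance $1/N$.
\item[(\textbf{H4})] For each $q\in\NN$ there is a constant $\mu_q$ such that every entry $u$ satisfies $\EE|\sqrt N u|^q\le\mu_q$.
\end{itemize}
\end{ass}

\begin{ass}
The function $M:\CC_+\to\CC^{m\times m}$ is an analytic solution of \eqref{eq:DEL}, and $\mathcal E\subset\RR$ is a set of energies. There is a constant $C_0$ such that, for all $z\in\CC_+$ with $\Re z\in\mathcal E$,
\begin{itemize}\setlength\itemsep{0em}
\item[(\textbf{M1})] $\|M(z)\|\le C_0$;
\item[(\textbf{M2})] $\|\Lop^{-1}(z)\|\le C_0$.
\end{itemize}
\end{ass}

\begin{defn}[Stochastic domination]
Let $\Phi,\Theta\ge0$ be random variables depending on $N$ and on further parameters. We write $\Phi\prec\Theta$ if $\PP(\Phi\ge N^\varepsilon\Theta)\le C_{\varepsilon,\nu}N^{-\nu}$ for all $\varepsilon,\nu>0$, with $C_{\varepsilon,\nu}$ independent of $N$ and of the parameters.
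\end{defn}

\begin{thm}[Local law for polynomials]\label{thm:poly}
Let $\mathbf L$ be a nilpotent linearization of $p$, and assume \textup{(\textbf{H1})--(\textbf{H4})} and \textup{(\textbf{M1})--(\textbf{M2})}. Put $g(z):=(p(X,Y,Y^*)-z)^{-1}$. Then, for every $\gamma>0$,
\[
\max_{i,j}\big|g_{ij}(z)-\langle e_1,M(z)e_1\rangle\delta_{ij}\big|\prec\frac1{\sqrt{N\Im z}},\qquad
\Big|\frac1N\Tr g(z)-\langle e_1,M(z)e_1\rangle\Big|\prec\frac1{N\Im z},
\]
uniformly for $\Re z\in\mathcal E$ and $N^{-1+\gamma}\le\Im z\le1$.
\end{thm}

\begin{rem}
The main theorem of \cite{EKN} is the case in which $M$ is the analytic solution with $\Im M\ge0$ and $\mathcal E$ is the $\kappa$-bulk $\{E:\kappa<\rho(E)<\kappa^{-1}\}$, where $\rho(E)=\pi^{-1}\langle e_1,\Im M(E+\ii0)e_1\rangle$ is the density of states. Theorem~\ref{thm:poly} applies to any analytic solution and any set on which (\textbf{M1})--(\textbf{M2}) hold. Its proof does not use the construction, the uniqueness or the positivity of $M$.
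\end{rem}

\subsection{Notation}

We may assume $N\ge3$ and $\gamma\le1$. From now on $z=E+\ii\eta$ lies in the unbounded domain
\[
\DD:=\{z:\ E\in\mathcal E,\ \eta\ge N^{-1+\gamma}\},\qquad\text{and we set}\qquad
\Psi:=\Big(\frac1N+\frac1{N\eta}\Big)^{1/2}.
\]
Thus $N^{-1}\le\Psi^2\le2N^{-\gamma}$. Constants may depend on $\mathbf L$, $C_0$, $\gamma$ and the $\mu_q$, but not on $N$, $z$ or matrix indices. The operator and Hilbert--Schmidt norms are denoted by $\|\cdot\|$ and $\|\cdot\|_\hs$, and the $L^q$ norm of a scalar random variable by $\|\cdot\|_q$.

We work with a moment version of $\prec$. We write $\Phi\preceq\Theta$ if $\Phi\le\zeta\Theta$ for a random variable $\zeta\ge0$ with
\[
\|\zeta\|_q\le C_{q,\varepsilon}N^\varepsilon\qquad\text{for all }q\in\NN,\ \varepsilon>0 .
\]
A quantity whose norm is $\preceq\Theta$ is denoted by $O_\preceq(\Theta)$. By H\"older's inequality, $\preceq$ is transitive and respects products. Any $N^2$ such bounds hold with a common $\zeta$, because $\|\max_u\zeta_u\|_q\le N^{2/q'}\max_u\|\zeta_u\|_{q'}$ for all $q'\ge q$. We may therefore take sums and maxima over indices. For deterministic $\Theta>0$, the relation $\Phi\preceq\Theta$ means that $\|\Phi\|_q\le C_{q,\varepsilon}N^\varepsilon\Theta$, and it implies $\Phi\prec\Theta$ by Markov's inequality.

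An element $F$ of $\CC^{m\times m}\otimes\CC^{N\times N}$ is viewed as an array of blocks $F_{ij}\in\CC^{m\times m}$. We put
\[
\av F:=\frac1N\sum_iF_{ii}\in\CC^{m\times m},
\]
and we keep the factor $1/N$ for arrays with fewer than $N$ rows. A matrix $A\in\CC^{m\times m}$ is identified with $A\otimes I$, where $I$ has the size that the context requires.

\section{Nilpotency and a priori bounds}\label{sec:apriori}

Substituting the random matrices into \eqref{eq:L} gives
\[
H=K_0-W=\begin{pmatrix}\lambda&\ell^*\\ \ell&\widehat H\end{pmatrix},\qquad
W:=\sum_{\alpha=1}^{\alpha_*}K_\alpha\otimes X_\alpha+\sum_{\beta=1}^{\beta_*}\big(L_\beta\otimes Y_\beta+L_\beta^*\otimes Y_\beta^*\big).
\]
The blocks $W_{ij}=W_{ji}^*$ with $i\le j$ are independent and centered. For $i\ne j$ we have $W_{ij}=\sum_{Q\in\mathcal K}u_QQ$, where the scalars $u_Q$ are independent and centered, with variance $1/N$. Hence
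\begin{equation}\label{eq:cov}
\EE\,W_{ij}AW_{ji}=N^{-1}\Gamma[A]\qquad(i\ne j).
\end{equation}
Moreover, $\|W_{ij}\|\preceq N^{-1/2}$ by (\textbf{H4}), and $\|W\|\preceq1$ by Lemma~\ref{lem:norm}.

We apply the Schur complement formula
\begin{equation}\label{eq:schur}
\begin{pmatrix}a&b\\c&d\end{pmatrix}^{-1}
=\begin{pmatrix}0&0\\0&d^{-1}\end{pmatrix}
+\begin{pmatrix}I\\-d^{-1}c\end{pmatrix}(a-bd^{-1}c)^{-1}\begin{pmatrix}I&-bd^{-1}\end{pmatrix}
\end{equation}
to the generalized resolvent $G=G(z):=(H-zJ)^{-1}$, once in each tensor factor. Recall that, for invertible $d$, the full matrix is invertible if and only if $a-bd^{-1}c$ is.

\subsection{Structure of the generalized resolvent}

Put $B:=K_0^{-1}\pi'$. A \emph{word of length} $k\ge0$ is a matrix $BQ_1BQ_2\cdots BQ_kB$ with $Q_1,\dots,Q_k\in\mathcal K$. The next lemma is deterministic and holds for matrices $X_\alpha=X_\alpha^*$ and $Y_\beta$ of any size.

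\begin{lem}[Decomposition of $G$]\label{lem:structure}
All words of length at least $n$ vanish. For $z\in\CC_+$ the matrix $H-zJ$ is invertible, the upper left block of $G$ in the splitting \eqref{eq:L} is $g$, and
\begin{equation}\label{eq:dec}
G=R+VgV^*,\qquad \|R\|+\|V\|\le C(1+\|W\|)^n .
\end{equation}
Here $R$ and $V$ do not depend on $z$, and each block $R_{ij}$ is a linear combination of words.
\end{lem}

\begin{proof}
Definition~\ref{def:nil}(i) gives $JK_0^{-1}J=J$. Hence $\pi'$ is idempotent and $B=B\pi'$, so that
\[
BQ_1B\cdots Q_kB=B\,(\pi'Q_1K_0^{-1}\pi')\cdots(\pi'Q_kK_0^{-1}\pi')=0\qquad\text{for }k\ge n .
\]
We also have $BJ=JB=0$ and $(I-J)K_0B=I-J$. This says that $B=0\oplus\widehat K_0^{-1}$, where $\widehat K_0$ is the lower right block of $K_0$. Since $(BW)^nB=0$, the Neumann series for $\widehat H^{-1}$ around $\widehat K_0^{-1}$ terminates. Thus $\widehat H$ is invertible, and
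\[
R:=0\oplus\widehat H^{-1}=\sum_{k=0}^{n-1}(BW)^kB .
\]
Replace $(X,Y)$ by $(tX,tY)$ with $t\in\RR$. Both sides of the identity $p=\lambda-\ell^*\widehat H^{-1}\ell$ are polynomials in $t$. They agree for small $t$, hence also for $t=1$. The remaining claims follow from \eqref{eq:schur} with $V:=\binom{I}{-\widehat H^{-1}\ell}$.
\end{proof}

\subsection{A priori bounds for minors}

Throughout the paper, $T\subset\{1,\dots,N\}$ is a set with one or two elements, and we write $i$ for $\{i\}$. Let
\[
H^{(T)}:=(H_{kl})_{k,l\notin T},\qquad G^{(T)}:=(H^{(T)}-zJ)^{-1},\qquad w=w_T:=(W_{kt})_{k\notin T,\,t\in T},
\]
and put $F_{TT}:=(F_{st})_{s,t\in T}$ for any array $F$. The matrix $H^{(T)}$ is $\mathbf L$ evaluated at minors of the $X_\alpha$ and $Y_\beta$, so Lemma~\ref{lem:structure} applies to it. Splitting the indices into $T$ and its complement in \eqref{eq:schur} gives
\begin{align}
(G_{TT})^{-1}&=K_0-zJ-W_{TT}-w^*G^{(T)}w,\label{eq:GTT}\\
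G&=\begin{pmatrix}0&0\\0&G^{(T)}\end{pmatrix}+\begin{pmatrix}I\\G^{(T)}w\end{pmatrix}G_{TT}\begin{pmatrix}I&w^*G^{(T)}\end{pmatrix}.\label{eq:minor}
\end{align}

\begin{lem}[A priori bounds]\label{lem:apriori}
Uniformly in $z\in\DD$ and $T$,
\[
\|G\|+\|G^{(T)}\|\preceq N\Psi^2,\qquad
\big\|\av G-\av{G^{(T)}}\big\|\preceq\Psi^2,\qquad
\|G^{(T)}\|_\hs\preceq N\Psi\,(1+\|\av G\|).
\]
\end{lem}

\begin{proof}
Every minor of $W$ has norm at most $\|W\|\preceq1$. The first bound thus follows from \eqref{eq:dec}, since $\|g\|\le1/\eta$ and $N\Psi^2=1+1/\eta$.

The last term $F$ in \eqref{eq:minor} has rank at most $2m$, and $\|F\|\le\|G\|+\|G^{(T)}\|$. For $A\in\CC^{m\times m}$ we therefore have $|\Tr A\av F|=N^{-1}|\Tr AF|\le2mN^{-1}\|A\|\|F\|$, which gives the second bound.

Let $g^{(T)}$ be the resolvent of $p$ evaluated at the minors. The Ward identity gives
\[
\|g^{(T)}\|_\hs^2=\eta^{-1}\Im\Tr g^{(T)}\le N\eta^{-1}\big\|\av{G^{(T)}}\big\|\preceq N\eta^{-1}(1+\|\av G\|).
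\]
By \eqref{eq:dec} we have $\|G^{(T)}\|_\hs^2\preceq N+\|g^{(T)}\|_\hs^2$, and the third bound follows.
\end{proof}

\section{Moment inequality and quadratic forms}\label{sec:moment}

\begin{lem}[Moment inequality]\label{lem:moment}
Let $q\ge2$ be an even integer, and let $S=r+\sum_i\xi_i$ be a finite sum of complex random variables in $L^q$. For each $i$, let $\mathcal F_i$ be a $\sigma$-algebra with $\EE[\xi_i\,|\,\mathcal F_i]=0$, and let $S_i\in L^q$ be $\mathcal F_i$-measurable. Then
\[
\|S\|_q\le\|r\|_q+\Big(2q\sum_i\|\xi_i\|_q\,\|S-S_i\|_q\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Put $S_i':=\EE[S\,|\,\mathcal F_i]$, so that $\|S_i'\|_q\le\|S\|_q$ and $\|S-S_i'\|_q\le2\|S-S_i\|_q$. The function $f(s):=\bar s|s|^{q-2}$ is a monomial of degree $q-1$ in $s$ and $\bar s$. Changing one factor at a time gives $|f(s)-f(t)|\le|s-t|\sum_{k=0}^{q-2}|s|^k|t|^{q-2-k}$. Since $\EE\,\xi_if(S_i')=0$, H\"older's inequality yields
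\begin{align*}
\|S\|_q^q&=\EE\,rf(S)+\sum_i\EE\,\xi_i\big(f(S)-f(S_i')\big)\\
&\le\|r\|_q\|S\|_q^{q-1}+2q\,\|S\|_q^{q-2}\sum_i\|\xi_i\|_q\|S-S_i\|_q .
\end{align*}
It remains to note that $x^2\le ax+b$ implies $x\le a+\sqrt b$ for $a,b\ge0$.
\end{proof}

Let $\EE_T$ be the conditional expectation given $H^{(T)}$. The matrices $w$ and $W_{TT}$ are independent of $H^{(T)}$. The following estimate is standard (compare \cite{BK}), and we deduce it from Lemma~\ref{lem:moment}.

\begin{lem}[Quadratic forms]\label{lem:quad}
If the array $F=(F_{kl})_{k,l\notin T}$ is a function of $H^{(T)}$, then
\[
\EE_T\,w^*Fw=\Gamma[\av F],\qquad \big\|w^*Fw-\Gamma[\av F]\big\|\preceq N^{-1}\|F\|_\hs .
\]
\end{lem}

\begin{proof}
After conditioning we may assume that $F$ is deterministic. The $(s,t)$ block of $w^*Fw$ is $\sum_{k,l\notin T}W_{sk}F_{kl}W_{lt}$. A term has mean zero unless $k=l$ and $s=t$, so the first claim follows from \eqref{eq:cov}.

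Each entry of $N(w^*Fw-\Gamma[\av F])$ is a sum of $m^2$ expressions of the form
\[
S=\sum_{k,l}c_{kl}\,(a_kb_l-\EE\,a_kb_l).
\]
Here $c_{kl}$ is an entry of $F_{kl}$, the pairs $(a_k,b_k)$ are independent, and $a_k,b_k$ are centered with bounded moments. It suffices to show that $\|S\|_q^2\le C_q\sum_{k,l}|c_{kl}|^2$ for even $q$.

For independent centered variables $u_l$, Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:linear}
\Big\|\sum_lu_l\Big\|_q^2\le2q\sum_l\|u_l\|_q^2,
\end{equation}
if we take for $S_l$ the sum without its $l$th term. Now let $\mathcal F_k$ be generated by all pairs except the $k$th, and let $S_k$ be the sum of the terms of $S$ in which the index $k$ does not occur. Then $S=\sum_k\xi_k$, where
\[
\xi_k:=c_{kk}(a_kb_k-\EE\,a_kb_k)+a_k\sum_{l\ne k}c_{kl}b_l,\qquad S-S_k=\xi_k+b_k\sum_{l\ne k}c_{lk}a_l,
\]
and $\EE[\xi_k\,|\,\mathcal F_k]=0$. By \eqref{eq:linear}, both $\|\xi_k\|_q^2$ and $\|S-S_k\|_q^2$ are at most $C_q\sum_l(|c_{kl}|^2+|c_{lk}|^2)$. Another application of Lemma~\ref{lem:moment} finishes the proof.
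\end{proof}

\section{Proof of the local law}\label{sec:proof}

We prove the local law for the whole generalized resolvent, which also recovers \cite[Theorem~5.1]{EKN}. Set
\[
\Lambda:=\max_T\|G_{TT}-M\|,\qquad \Delta:=\av G-M .
\]
By our convention, $M$ means $M\otimes I_2$ when $|T|=2$. Hence $\|G_{ij}-M\delta_{ij}\|\le\Lambda$ for all $i,j$, and $\|\Delta\|\le\Lambda$.

\begin{thm}[Local law for the linearization]\label{thm:lin}
Under the assumptions of Theorem~\ref{thm:poly}, we have $\Lambda\preceq\Psi$ and $\|\Delta\|\preceq\Psi^2$, uniformly in $z\in\DD$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
By Lemma~\ref{lem:structure}, $g_{ij}=\langle e_1,G_{ij}e_1\rangle$. Since $\Psi^2\le2/(N\eta)$ for $\eta\le1$, both bounds follow from Theorem~\ref{thm:lin}.
\end{proof}

\subsection{Perturbed Dyson equation}

Define the error terms
\[
Z_T:=W_{TT}+w^*G^{(T)}w-\Gamma\big[\av{G^{(T)}}\big],\qquad
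D_T:=Z_T+\Gamma\big[\av{G^{(T)}}-\av G\big].
\]
Lemmas~\ref{lem:apriori} and~\ref{lem:quad}, together with $\|\av G\|\le C_0+\Lambda$, give
\begin{equation}\label{eq:errors}
\EE_TZ_T=0,\qquad \|D_T-Z_T\|\preceq\Psi^2,\qquad \|Z_T\|+\|D_T\|\preceq\Psi(1+\Lambda).
\end{equation}
By \eqref{eq:GTT} and \eqref{eq:DEL} we have $(G_{TT})^{-1}=M^{-1}-\Gamma[\Delta]-D_T$. Multiplying by $M$ on the left and by $G_{TT}$ on the right, we get
\begin{equation}\label{eq:entry}
G_{TT}-M=M\big(\Gamma[\Delta]+D_T\big)G_{TT}.
\end{equation}
The average of \eqref{eq:entry} over $T=\{i\}$ can be written in two equivalent forms:
\begin{align}
\Delta&=M\,\Gamma[\Delta]\,\av G+\frac1N\sum_iMD_iG_{ii},\label{eq:av1}\\
\Lop[\Delta]&=M\,\Gamma[\Delta]\,\Delta+\frac1N\sum_iMD_iG_{ii}.\label{eq:av2}
\end{align}

\subsection{Entrywise bound}

Far from the real axis we solve \eqref{eq:av1} by nilpotency.

\begin{lem}[Initial estimate]\label{lem:start}
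For $z\in\DD$ with $\eta\ge N$ we have $\Lambda\preceq\Psi$.
\end{lem}

\begin{proof}
By \eqref{eq:dec}, $\|R\|\preceq1$ and $\|G-R\|\preceq1/N$. Hence $\|G\|+\Lambda\preceq1$, and $\|D_T\|\preceq\Psi$ by \eqref{eq:errors}. Equation \eqref{eq:av1} becomes
\[
\Delta-\Nop[\Delta]=O_\preceq(\Psi),\qquad \Nop[A]:=M\,\Gamma[A]\,\av R=\sum_{Q\in\mathcal K}MQAQ^*\av R .
\]
Every term of $\Nop^{n+1}[A]$ ends with a product $\av R\,Q_1\av R\cdots Q_n\av R$, where $Q_1,\dots,Q_n\in\mathcal K$. By Lemma~\ref{lem:structure} this product is a linear combination of words of length at least $n$, so it vanishes. Thus $\Nop^{n+1}=0$, and $(\mathrm{id}-\Nop)^{-1}=\sum_{k=0}^n\Nop^k$ has norm $\preceq1$. It follows that $\|\Delta\|\preceq\Psi$, and \eqref{eq:entry} gives $\Lambda\preceq\Psi$.
\end{proof}

\begin{proof}[Proof of the first bound in Theorem~\ref{thm:lin}]
Let $\theta:=\max_T\|D_T\|$. On the event $\{\Lambda\le1\}$, equation \eqref{eq:entry} and (\textbf{M1}) give $\Lambda\le C(\|\Delta\|+\theta)$, while \eqref{eq:av2} and (\textbf{M2}) give $\|\Delta\|\le C(\Lambda^2+\theta)$. On this event we thus have $\Lambda\le C_1(\Lambda^2+\theta)$ with a constant $C_1\ge1$. Put $\delta:=1/(4C_1)$. If $\Lambda\le2\delta$, the quadratic term can be absorbed, and $\Lambda\le2C_1\theta$. By \eqref{eq:errors},
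\begin{equation}\label{eq:gap}
\Lambda\,\mathbf 1(\Lambda\le2\delta)\preceq\Psi\qquad\text{uniformly on }\DD .
\end{equation}

To remove the indicator, fix $z\in\DD$ and put $z_k:=z+\ii kN^{-3}$ and $\Lambda_k:=\Lambda(z_k)$ for $0\le k\le N^4$. Differentiating \eqref{eq:DEL} gives $\Lop[M']=MJM$, so $\|M'\|\le C_0^3$ on $\DD$. We also have $G(z_{k+1})-G(z_k)=\ii N^{-3}G(z_{k+1})JG(z_k)$, and $\|G\|\preceq N$ by Lemma~\ref{lem:apriori}. Therefore
\begin{equation}\label{eq:step}
|\Lambda_{k+1}-\Lambda_k|\preceq N^{-1}.
\end{equation}
Suppose that $\Lambda_0>\delta$, and consider the largest $k$ with $\Lambda_k>\delta$. Then one of the events
\[
\{\Lambda_{N^4}>\delta\},\qquad\{\delta<\Lambda_k\le2\delta\},\qquad\{|\Lambda_{k+1}-\Lambda_k|>\delta\}
\]
occurs. Since $\Psi^2\le2N^{-\gamma}$, for each fixed $k$ these events have probability $O(N^{-\nu})$ for every $\nu$, by Lemma~\ref{lem:start}, \eqref{eq:gap} and \eqref{eq:step} respectively. A union bound over $k$ shows that $\PP(\Lambda>\delta)\le C_\nu N^{-\nu}$ for every $\nu$. As $\Lambda\preceq N$, we obtain
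\[
\|\Lambda\,\mathbf 1(\Lambda>\delta)\|_q\le\|\Lambda\|_{2q}\,\PP(\Lambda>\delta)^{1/(2q)}\le C_q\Psi .
\]
Together with \eqref{eq:gap}, this proves $\Lambda\preceq\Psi$.
\end{proof}

\subsection{Averaged bound}

\begin{proof}[Proof of the second bound in Theorem~\ref{thm:lin}]
Fix a deterministic $A\in\CC^{m\times m}$ with $\|A\|\le1$, and put $S:=\Tr A\Delta$. It suffices to prove $|S|\preceq\Psi^2$. We now know that $\Delta$, $G_{ii}-M$, $Z_i$ and $D_i$ are all $O_\preceq(\Psi)$, and that $D_i-Z_i=O_\preceq(\Psi^2)$. Hence \eqref{eq:av2} and (\textbf{M2}) give
\begin{equation}\label{eq:S}
S=\sum_i\xi_i+O_\preceq(\Psi^2),\qquad \xi_i:=\frac1N\Tr\big(A\,\Lop^{-1}[MZ_iM]\big),
\end{equation}
where $\EE_i\xi_i=0$ and $|\xi_i|\preceq\Psi/N$.

Next we show that $S$ is within $O_\preceq(\Psi^3)$ of a function of $H^{(i)}$. Multiply \eqref{eq:minor} for $T=\{i\}$ by $A$ and take the trace. This gives the identity
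\[
S=\Tr A\big(\av{G^{(i)}}-M\big)+\Tr G_{ii}U,\qquad U:=\frac1N\big(A+w^*Fw\big),\qquad F:=G^{(i)}AG^{(i)} .
\]
Since $\|\av G\|\preceq1$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:apriori} yield
\[
\|\av F\|\le N^{-1}\|G^{(i)}\|_\hs^2\preceq N\Psi^2,\qquad
\|F\|_\hs\le\|G^{(i)}\|\,\|G^{(i)}\|_\hs\preceq N^2\Psi^3 .
\]
By Lemma~\ref{lem:quad}, it follows that $\|\EE_iU\|\preceq\Psi^2$ and $\|U-\EE_iU\|\preceq\Psi^3$. The variable
\[
S_i:=\Tr A\big(\av{G^{(i)}}-M\big)+\Tr\big(M\,\EE_iU\big)
\]
is a function of $H^{(i)}$, and
\[
S-S_i=\Tr\big((G_{ii}-M)\,\EE_iU\big)+\Tr\big(G_{ii}(U-\EE_iU)\big)=O_\preceq(\Psi^3).
\]

Finally, we apply Lemma~\ref{lem:moment} to \eqref{eq:S}, with $\mathcal F_i$ generated by $H^{(i)}$. For every even $q$ and every $\varepsilon>0$,
\[
\|S\|_q\le C_{q,\varepsilon}N^\varepsilon\Big(\Psi^2+\Big(N\cdot\frac\Psi N\cdot\Psi^3\Big)^{1/2}\Big)=2C_{q,\varepsilon}N^\varepsilon\Psi^2 .\qedhere
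\]
\end{proof}

\appendix

\section{Norm of the random part}\label{sec:norm}

We need only a crude bound on $\|W\|$, which follows from Wigner's classical counting of walks.

\begin{lem}[Norm bound]\label{lem:norm}
Under \textup{(\textbf{H1})--(\textbf{H4})} we have $\|W\|\preceq1$.
\end{lem}

\begin{proof}
For $k\in\NN$,
\[
\EE\|W\|^{2k}\le\EE\Tr W^{2k}=\sum_{i_1,\dots,i_{2k}}\EE\Tr W_{i_1i_2}W_{i_2i_3}\cdots W_{i_{2k}i_1}.
\]
Each term is at most $C_kN^{-k}$ in modulus, by (\textbf{H4}) and H\"older's inequality. A term vanishes if the closed walk $(i_1,\dots,i_{2k})$ uses some unoriented edge or loop exactly once. Every other walk has at most $k$ distinct edges, hence at most $k+1$ distinct vertices, and there are at most $C_kN^{k+1}$ such walks. Thus the $L^{2k}$ norm of $\|W\|$ is at most $C_k'N^{1/(2k)}$. Since $k$ is arbitrary, the claim follows.
\end{proof}

\begin{thebibliography}{99}\small

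\bibitem{AEKN} J.~Alt, L.~Erd\H{o}s, T.~Kr\"uger and Yu.~Nemish. Location of the spectrum of Kronecker random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019). arXiv:1706.08343.

\bibitem{And13} G.~W. Anderson. Convergence of the largest singular value of a polynomial in independent Wigner matrices. \emph{Ann. Probab.} 41 (2013), 2103--2181.

\bibitem{And15} G.~W. Anderson. A local limit law for the empirical spectral distribution of the anticommutator of independent Wigner matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015). arXiv:1308.4668.

\bibitem{BK} F.~Benaych-Georges and A.~Knowles. Lectures on the local semicircle law for Wigner matrices. arXiv:1601.04055.

\bibitem{Cha} S.~Chatterjee. Stein's method for concentration inequalities. \emph{Probab. Theory Related Fields} 138 (2007), 305--321.

\bibitem{Dyk} K.~Dykema. On certain free product factors via an extended matrix model. \emph{J. Funct. Anal.} 112 (1993), 31--60.

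\bibitem{EKN} L.~Erd\H{o}s, T.~Kr\"uger and Yu.~Nemish. Local laws for polynomials of Wigner matrices. \emph{J. Funct. Anal.} 278 (2020). arXiv:1804.11340.

\bibitem{EKN2} L.~Erd\H{o}s, T.~Kr\"uger and Yu.~Nemish. Scattering in quantum dots via noncommutative rational functions. arXiv:1911.05112.

\bibitem{ESY} L.~Erd\H{o}s, B.~Schlein and H.-T. Yau. Local semicircle law and complete delocalization for Wigner random matrices. \emph{Comm. Math. Phys.} 287 (2009), 641--655.

\bibitem{EYY1} L.~Erd\H{o}s, H.-T. Yau and J.~Yin. Bulk universality for generalized Wigner matrices. \emph{Probab. Theory Related Fields} 154 (2012), 341--407.

\bibitem{EYY2} L.~Erd\H{o}s, H.-T. Yau and J.~Yin. Universality for generalized Wigner matrices with Bernoulli distribution. \emph{J. Comb.} 2 (2011), 15--81.

\bibitem{FKN} J.~Fronk, T.~Kr\"uger and Yu.~Nemish. Norm convergence rate for multivariate quadratic polynomials of Wigner matrices. arXiv:2308.16778.

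\bibitem{GNT1} F.~G\"otze, A.~Naumov and A.~Tikhomirov. Local semicircle law under moment conditions. Part I: The Stieltjes transform. arXiv:1510.07350.

\bibitem{GNT2} F.~G\"otze, A.~Naumov and A.~Tikhomirov. On local laws for non-Hermitian random matrices and their products. arXiv:1708.06950.

\bibitem{GHW} A.~Guionnet, J.~Huang and X.~Wang. Bulk universality for polynomials of Wigner matrices. arXiv:2612.10014.

\bibitem{HT} U.~Haagerup and S.~Thorbj{\o}rnsen. A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group. \emph{Ann. of Math.} 162 (2005), 711--775.

\bibitem{HKR} Y.~He, A.~Knowles and R.~Rosenthal. Isotropic self-consistent equations for mean-field random matrices. arXiv:1611.05364.

\bibitem{PRS} A.~Pizzo, D.~Renfrew and A.~Soshnikov. Fluctuations of matrix entries of regular functions of Wigner matrices. arXiv:1103.1170.

\bibitem{Voi} D.~Voiculescu. Limit laws for random matrices and free products. \emph{Invent. Math.} 104 (1991), 201--220.

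\end{thebibliography}

\end{document}
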